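\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hess}{Hess}

\title[Generic Torelli for ramified coverings]{A second-order proof of the generic Torelli theorem for ramified double coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marcucci and Pirola on the generic injectivity of the Prym map for ramified double coverings. The covering is recovered from the Prym locus to second order at a single point: a Hessian produces, for each point of the base curve, a pole which is simple at the branch points and double elsewhere. The proof uses no compactification and no earlier Torelli theorem, even for coverings of a curve of genus four with four branch points.
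\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon D\to C$ be a double covering of a smooth complex projective curve of genus $g\geq 1$, branched along a reduced divisor $R$ of degree $r=2k>0$. Giving $\pi$ amounts to giving a triple $(C,\eta,R)$ with $\eta^2\simeq\OO_C(R)$, and we write $\RR_{g,r}$ for the moduli space of these triples. The kernel $P$ of the norm map $J(D)\to J(C)$ is the \emph{Prym variety} of $\pi$. It has dimension $n=g-1+k$ and inherits from $J(D)$ a polarization of type $\delta=(1,\dots,1,2,\dots,2)$, where $2$ occurs $g$ times. This defines the \emph{Prym map}
\[
\mathcal{P}\colon \RR_{g,r}\to\mathcal{A}^\delta_n .
\]
The closure of its image is the \emph{Prym locus}.

The subject of this paper is the following result of Marcucci and Pirola \cite[Theorem 1.1]{MP}.

\begin{theorem}[Generic Torelli]\label{thm:main}
The Prym map is generically injective in each of the cases
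\[
r>6,\ g\geq 2;\qquad r=6,\ g\geq 3;\qquad r=4,\ g\geq 4;\qquad r=2,\ g\geq 6.
\]
\end{theorem}

In \cite{MP} the pair $(C,\eta)$ is obtained from the tangent space of the Prym locus, which determines the quadrics containing the image of $C$ under $|K_C\otimes\eta|$. When $R$ moves in its linear system, it is recovered by extending $\mathcal{P}$ to admissible coverings and computing a degree at the boundary. For $g=r=4$ the quadrics cut out a surface, and this case is quoted from Nagaraj and Ramanan \cite[Theorem 7.7]{NR}.

The other cases in which $\mathcal{P}$ is generically finite are also understood. The degree is $3$ for $(g,r)=(3,4)$ \cite{NR,BCV} and $1$ otherwise \cite{MN,NO1}. For $r\geq 6$ the map is in fact injective, by work of Ikeda \cite{Ik} for $g=1$ and of Naranjo and Ortega \cite{NO2} in general. The argument of \cite{NO2} applies Martens' extension of the Torelli theorem to the base locus of the polarization, and does not cover $r=2,4$.

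We prove Theorem \ref{thm:main} by differentiating the period matrix twice. The same proof covers $g=1$, $r\geq 8$, a case first treated in \cite{MN}. There are two steps.

The first step concerns the quadrics, and here we follow the strategy of \cite{MP}. Its tool is the vector bundle argument of Green and Lazarsfeld \cite{GL} (see also \cite{LS}, and \cite{BS} for \'etale cyclic coverings), which we give in full. We need much less than the classification in \cite[Theorem 2.8]{MP}. In particular the hardest case there, $(g,r)=(6,2)$, reduces to a projection from a branch point and B\'ezout's theorem.

The second step concerns the Hessians, along the Prym locus, of the linear functions on Siegel space defined by the quadrics. Contracting with the Schiffer variation at $p\in C$, we get a section of $K_C\otimes\eta$ whose pole at $p$ is simple if $p\in R$ and double if $p\notin R$. This recovers $R$, and replaces the degeneration argument of \cite[Section 3]{MP}. The same formula singles out $C$ on the surface that appears for $g=r=4$, and so it also replaces the appeal to \cite{NR}.

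The Hessian formula is a version of the known description of the second fundamental form of the period map. That description is due to Colombo, Pirola and Tortora \cite{CPT} for Jacobians (see also \cite{CFG}); Prym varieties are treated in \cite{CF} and, in the \'etale case, in \cite{BCFG}. We include a direct proof. Higher-order information along Schiffer variations was used by Voisin \cite{Vo} in the Torelli problem for hypersurfaces. What we add is the two applications of the formula just described, together with the shorter first step.

\subsection{Plan of the paper}
Section \ref{sec:first} shows that the quadrics determine the curve unless $g=r=4$. In Section \ref{subsec:hess} we compute the Hessian, and in Section \ref{subsec:44} we use it to settle the exceptional case. In Section \ref{subsec:end} we locate the branch points and conclude.

\subsection{Notation and preliminaries}\label{subsec:prelim}
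\begin{enumerate}
\item From now on we assume
\begin{equation}\label{eq:range}
g\geq 1,\qquad g+r\geq 8,\qquad (g,r)\neq(2,6).
\end{equation}
This includes all the cases of Theorem \ref{thm:main} and implies $g+k\geq 5$. The equality $g+r=8$ holds only for $(g,r)=(6,2)$ and $(4,4)$.

\item The space $\RR_{g,r}$ has dimension $N=3g-3+r$. It is irreducible, because moving a branch point around a loop in $C$ changes $\eta$ by the corresponding $2$-torsion point of $J(C)$. \emph{General} means in a suitable dense Zariski open subset.

\item We set $L=K_C\otimes\eta$, so that $h^0(L)=n$, $h^0(L^2)=N$ and $\pi^*L=K_D$. Let $\sigma$ be the involution of $D$. Pull-back identifies the meromorphic sections of $L$ with the $\sigma$-anti-invariant meromorphic differentials on $D$. It identifies $H^0(L^2)$ with the invariant holomorphic quadratic differentials.

\item A \emph{marking} of $\pi$ is a symplectic basis $a_i,b_i$ of type $\delta$ of the anti-invariant lattice $H_1(D,\mathbb{Z})^-=H_1(P,\mathbb{Z})$. Let $\omega_1,\dots,\omega_n$ be the basis of $H^0(L)$ whose matrix of $a$-periods is $\operatorname{diag}(\delta)$, and put $\tau_{ij}=\int_{b_j}\omega_i$. The base $(U,0)$ of the universal deformation of $\pi$ is a smooth germ with cotangent space $H^0(L^2)$, and the map $\tau\colon U\to\mathbb{H}_n$ to Siegel space lifts $\mathcal{P}$. At each point of $U$ we have the classical formula
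\begin{equation}\label{eq:rauch}
d\tau_{ij}=c\,\omega_i\omega_j ,
\end{equation}
with $c$ a non-zero constant (cf.\ \cite[Proposition 4.1]{LO}).

\item We view a quadratic form $Q=\sum Q_{ij}x_ix_j$ on $\mathbb{C}^n$, with $Q_{ij}=Q_{ji}$, also as the linear function $\sum Q_{ij}\tau_{ij}$ on symmetric matrices. Its polar at $v\in\mathbb{C}^n$ is the linear form $Q_v=\sum Q_{ij}v_ix_j$. We set
\[
I=\Big\{Q:\ \sum Q_{ij}\omega_i\omega_j=0\Big\}
\]
and denote by $X\subset\PP^{n-1}$ the common zero set of $I$. By \eqref{eq:rauch}, $I$ is the annihilator of $d\tau(T_0U)$.

\item\label{item:classical} We use three classical theorems.
\begin{itemize}
\item \emph{Brill--Noether} \cite{GH}. Every line bundle $A$ on a general curve of genus $g$ satisfies $h^0(A)\,h^1(A)\leq g$.
\item \emph{Wirtinger} (see \cite[Chapitre VII]{Be}). The general principally polarized abelian fivefold is the Prym variety of an \'etale covering. In infinitesimal form: if $C$ is general of genus $6$ and $\varepsilon\in J(C)$ has order two, then $\Sym^2H^0(K_C\otimes\varepsilon)\to H^0(K_C^2)$ is bijective.
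\item \emph{B\'ezout} \cite[Example 12.3.1]{Fu}. The degrees of the irreducible components of an intersection of hypersurfaces of degrees $d_1,\dots,d_m$ have sum at most $d_1\cdots d_m$.
\end{itemize}
\end{enumerate}

\section{The Prym map to first order}\label{sec:first}

\subsection{Tangent vectors of small rank}
For an effective divisor $E$ of degree $e$ on $C$, Riemann--Roch gives
\begin{equation}\label{eq:RR}
h^0(L(-E))=n-e+h^0(\eta^{-1}(E)).
\end{equation}
We control the last term by testing it on a hyperelliptic curve.

\begin{lemma}\label{lem:general}
Let $(C,\eta,R)$ be general and let $E$ be an effective divisor of degree $e$ with $h^0(\eta^{-1}(E))>0$. Then $2e\geq g+k$. In particular $e\geq 3$, and $L$ is very ample.
\end{lemma}

\begin{proof}
Clearly $e\geq k$. Fix $e\geq k$ with $2e<g+k$. The existence of $E$ is a closed condition on $\RR_{g,r}$, so we need only one triple for which it fails.

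Let $C$ be a double cover of $\PP^1$, with involution $\iota$ and ramification points $w_1,\dots,w_{2g+2}$, and let $M$ be the pull-back of $\OO(1)$. Put $m=2e-k+2\leq g+1$ and
\[
\eta=\OO_C(w_1+\dots+w_m)\otimes M^{k-e-1}.
\]
Then $\eta^2\simeq M^k$, so $|\eta^2|$ contains a reduced divisor $R$. If $\eta\simeq\OO_C(E-E')$ with $E,E'$ effective of degrees $e$ and $e-k$, then
\[
M^{-1}(w_1+\dots+w_m)\simeq\eta\otimes M^{e-k}\simeq\OO_C(E+\iota E')
\]
has a non-zero section. But it is a subsheaf of the theta characteristic $M^{-1}(w_1+\dots+w_{g+1})$, which has none: its direct image on $\PP^1$ is $\OO(-1)^{\oplus 2}$.

The last assertions follow from $g+k\geq 5$ and \eqref{eq:RR}.
\end{proof}

For a general marked covering we may therefore identify $C$ with its \emph{semi-canonical model}, the image of $(\omega_1:\dots:\omega_n)$ in $\PP^{n-1}$. It is a non-degenerate curve of degree $2g-2+k$ contained in $X$.

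\begin{prop}\label{prop:rank}
Let $(C,\eta,R)$ be general.
\begin{enumerate}
\item The map $\Sym^2H^0(L)\to H^0(L^2)$ is surjective. Hence $\tau$ is an immersion and $\dim I=\binom{n+1}{2}-N$.
\item If $g+r\geq 9$, then $X$ is contained in the union of $C$ and a line.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi\neq 0$ be a linear form on $H^0(L^2)$ such that the matrix $\big(\xi(\omega_i\omega_j)\big)$ has rank $\rho\leq 1$. By Serre duality $H^0(L^2)^*=\Ext^1(L,\eta^{-1})$, so $\xi$ defines an extension
\[
0\to\eta^{-1}\to F\to L\to 0
\]
whose coboundary is this matrix. Thus $\det F=K_C$ and $h^0(F)=n-\rho$.

The Grassmannian of $2$-planes in $H^0(F)$ has dimension at least $2(n-3)=2g+r-8\geq g$. So the kernel of $\bigwedge^2H^0(F)\to H^0(K_C)$ contains a non-zero decomposable vector, and $F$ has a line subbundle $A$ with $h^0(A)\geq 2$. The map $A\to L$ is not zero, since $\deg\eta^{-1}<0$. Hence $A=L(-E)$ with $E$ effective, say of degree $e$. The extension splits when pulled back to $L(-E)$, which means that
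\begin{equation}\label{eq:kills}
\xi\ \text{ vanishes on }\ H^0(L^2(-E)).
\end{equation}
In particular $e\geq 1$. Put $s=h^1(A)=h^0(\eta^{-1}(E))$. As $F/A\simeq\eta^{-1}(E)$, we have
\begin{equation}\label{eq:count}
n-\rho\ \leq\ h^0(A)+s\ =\ n-e+2s .
\end{equation}
There are three possibilities.
\begin{enumerate}
\item[(a)] $s=0$. Then $\rho=e=1$.
\item[(b)] $s=1$. Then $k\leq e\leq\rho+2$, and Lemma \ref{lem:general} gives $\rho=1$, $e=3$ and $g+k\leq 6$.
\item[(c)] $s\geq 2$. From $(h^0(A)-2)(s-2)\geq 0$ and the Brill--Noether theorem we get $2(h^0(A)+s)\leq g+4$. By \eqref{eq:count}, $g+r\leq 6+2\rho$. So $\rho=1$ and $g+r=8$.
\end{enumerate}
The value $\rho=0$ never occurs, and this proves (1).

Now let $g+r\geq 9$ and $[v]\in X$. By (1), the map $Q\mapsto Q(v)$ induces a linear form $\xi$ on $H^0(L^2)$, with matrix $(v_iv_j)$. By \eqref{eq:kills}, every linear form in $H^0(L(-E))$ vanishes at $v$, so $[v]$ lies in the span of $E$. In case (a) this says that $[v]\in C$, and case (c) is excluded. In case (b) the span is a line by \eqref{eq:RR}. Moreover $k\leq 3$, $g+k\leq 6$ and $g+2k\geq 9$ force $g=k=3$, so that $E\in|\eta|$. In genus $3$ every line bundle of degree $6$ is base point free, so $\eta$ is general in $\Pic^3(C)$. Thus $h^0(\eta)=1$, and the line does not depend on $v$.
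\end{proof}

\subsection{Recovering the semi-canonical model}

\begin{lemma}\label{lem:62}
For a general point of $\RR_{6,2}$, the curve $C$ is an irreducible component of $X$.
\end{lemma}

\begin{proof}
Write $R=p+q$. We claim that, for a suitable ordering of the two points, the multiplication map is injective on $\Sym^2H^0(L(-p))$. We always have $\eta\not\simeq\OO_C(p)$, hence $h^0(L(-p))=5$. So the condition is open, and one example suffices.

Take $(C,\varepsilon)$ as in Wirtinger's theorem and fix $p\in C$. For $q\neq p$ close to $p$, let $\varepsilon_q$ be the square root of $\OO_C(q-p)$ close to $\varepsilon$. Multiplication is still injective on $\Sym^2H^0(K_C\otimes\varepsilon_q)$, so $(C,\varepsilon_q(p),p+q)$ is an example.

The claim says that no non-zero quadric of $I$ is singular at $p$. Since $\dim I=4$, the set $X\subset\PP^5$ is defined by four equations whose differentials at $p$ are independent. Hence $X$ has dimension one at $p$.
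\end{proof}

\begin{cor}\label{cor:curve}
Assume $(g,r)\neq(4,4)$. For a general marked covering, $C$ is the unique irreducible component of $X$ of degree $2g-2+k$.
\end{cor}

\begin{proof}
For $g+r\geq 9$ this follows from Proposition \ref{prop:rank}. For $(g,r)=(6,2)$, the curve $C$ is a component of degree $11$ by Lemma \ref{lem:62}, and the degrees of all the components have sum at most $2^4<22$.
\end{proof}

\section{The generic Torelli theorem}

\subsection{The Prym map to second order}\label{subsec:hess}
Fix a general marked covering. By Proposition \ref{prop:rank}, $Z=\tau(U)$ is a germ of a submanifold of $\mathbb{H}_n$. Its tangent space $T$ at $\tau(0)$ is the annihilator of $I$. So $T^*$ is the space of quadratic forms modulo $I$, and the matrix $v^2=(v_iv_j)$ lies in $T$ whenever $[v]\in X$.

For $Q\in I$, the linear function $Q$ restricted to $Z$ has a critical point at $\tau(0)$. It therefore has a Hessian $\Hess_Q$, a symmetric bilinear form on $T$. For $[v]\in X$ we denote by
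\[
G_{Q,v}=\Hess_Q(v^2,\,\cdot\,)\in T^*
\]
the resulting quadratic form, defined modulo $I$. Note that $I$, $X$ and $G_{Q,v}$ depend only on the germ $Z$.

\begin{prop}\label{prop:hess}
For every point $p=[v]$ of $C$ there is a meromorphic section $\beta$ of $L$ such that
\[
G_{Q,v}|_C=\beta\cdot Q_v|_C\qquad\text{for all }Q\in I.
\]
The polar divisor of $\beta$ is $2p$ if $p\notin R$, and $p$ if $p\in R$.
\end{prop}

\begin{proof}
Choose a local coordinate $u$ centred at a point $x\in\pi^{-1}(p)$. If $p\in R$, take it with $\sigma^*u=-u$; otherwise use $\sigma^*u$ as the coordinate at $\sigma(x)$. In both cases $\theta=u^{-1}\partial_u$ defines a $\sigma$-invariant vector field on a punctured neighbourhood of $\pi^{-1}(p)$. Cut out small discs around the points of $\pi^{-1}(p)$ and glue them back by the time $t$ flow of $\theta$. This is the \emph{Schiffer variation}. It is a family of marked double coverings $D_t$, hence an arc in $U$, and all the $D_t$ contain the complement $D^\circ$ of the discs. A dot will denote the derivative at $t=0$.

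Write $\omega_i=f_i(u)\,du$ near $x$. After rescaling $v$, we may assume $v_i=f_i(0)$. Up to a non-zero constant, the tangent vector of the arc pairs with a quadratic differential $\varphi$ as the sum of the residues of $\theta\varphi$. So by \eqref{eq:rauch}, $\dot\tau$ is a non-zero multiple of $v^2$.

On $D^\circ$ we can differentiate the normalized differentials $\omega_i(t)$ with respect to $t$. The forms $\dot\omega_i$ are anti-invariant, and their periods vanish on cycles in $D^\circ$ representing the $a_j$. Differentiating the gluing relation shows that, on the gluing annulus, $\dot\omega_i$ is the sum of a form holomorphic on the disc and the Lie derivative $d(f_i/u)$ of $\omega_i$ along $\theta$. Thus $\dot\omega_i$ extends meromorphically to $D$, with poles only over $p$, and its principal part at $x$ is
\[
-v_i\,\frac{du}{u^2}.
\]
Choose $j$ with $v_j\neq 0$ and put $\beta=\dot\omega_j/v_j$. Each $\dot\omega_i-v_i\beta$ is holomorphic and anti-invariant with zero $a$-periods, so
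\[
\dot\omega_i=v_i\beta\qquad(i=1,\dots,n).
\]
The differential $\beta$ has a double pole at each point over $p$. Its polar divisor on $D$ is therefore $\pi^*(2p)$ if $p\notin R$, and $\pi^*(p)$ if $p\in R$.

Finally let $Q\in I$. By \eqref{eq:rauch}, the differential of the function $Q\circ\tau$ at the point $t$ of the arc is the quadratic differential $c\sum Q_{ij}\omega_i(t)\omega_j(t)$. It vanishes at $t=0$, so its derivative there is the Hessian contracted with the tangent vector of the arc. Computing this derivative on $D^\circ$, we find
\[
2c\sum Q_{ij}\,\dot\omega_i\,\omega_j=2c\,\beta\sum Q_{ij}v_i\,\omega_j=2c\,\beta\cdot Q_v|_C .
\]
This gives the formula, after multiplying $\beta$ by a non-zero constant independent of $Q$.
\end{proof}

\subsection{The case $g=r=4$}\label{subsec:44}
Here $C$ is a curve of degree $8$ in $\PP^4$ and $\dim I=2$. Recall that the blow-up of $\PP^1\times\PP^1$ at four general points is a del Pezzo surface. Its anticanonical system embeds it in $\PP^4$ as the intersection of two quadrics, and it contains sixteen lines, each of self-intersection $-1$ (see \cite[Chapter 8]{Do}).

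\begin{lemma}\label{lem:dP}
For a general point of $\RR_{4,4}$:
\begin{enumerate}
\item $X$ is a smooth quartic del Pezzo surface, and $C$ is ample on $X$;
\item $C$ is transverse to the lines of $X$, and no point of $C$ lies on two of them;
\item a line $\ell\subset X$ with $\ell\cdot C=1$ contains no point of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general line bundle of degree $4$ on $C$ is represented by a unique effective divisor, which is reduced. Hence $\eta$ is general in $\Pic^2(C)$, and $\eta=K_C(-p_1-\dots-p_4)$ for four general points $p_i$. The canonical model of $C$ is a curve of bidegree $(3,3)$ on $\PP^1\times\PP^1$. The family of smooth four-pointed curves of this bidegree is irreducible. So we may first choose four general points $p_i\in\PP^1\times\PP^1$, and then a general curve $C$ through them.

Let $S$ be the blow-up at these points, $E_i$ the exceptional curves, and $h$ the pull-back of the class $(1,1)$. Put $H=-K_S=2h-\sum E_i$. Then $C$ is a general member of the very ample system $|H+h|$, and
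\[
\OO_C(H)=K_C^2(-p_1-\dots-p_4)=L .
\]
Since $H-C\sim -h$, the restriction $H^0(S,H)\to H^0(L)$ is injective, hence bijective. Thus the anticanonical model of $S$ contains the semi-canonical model of $C$, and $X=S$ because $\dim I=2$. This proves (1), and (2) follows from Bertini's theorem.

A line $\ell$ has $\ell\cdot C=1+\ell\cdot h$. So in (3) we have $\ell=E_i$, which meets $C$ at $p_i$. If $p_i\in R$, the bicanonical divisor $R+2\sum p_j$ contains $p_i+2\sum p_j$, which has degree $9=h^0(K_C^2)$. This is impossible, because in characteristic zero general points with assigned multiplicities impose independent conditions on a linear system on a curve.
\end{proof}

\begin{prop}\label{prop:44}
Let $g=r=4$. Two general marked coverings with the same germ $Z$ have the same semi-canonical model.
\end{prop}

\begin{proof}
Suppose that the two models $C,C'\subset X$ are distinct. As $C$ is ample, they have a common point $p=[v]$. Let $Q_1,Q_2$ be a basis of $I$. Let $l_1,l_2$ be their polars at $v$, and let $G_i$ be a quadratic form representing $G_{Q_i,v}$.

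By Proposition \ref{prop:hess}, applied to each of the two coverings, the cubic $l_1G_2-l_2G_1$ vanishes on $C\cup C'$. This curve has degree $16>3\cdot 4$, so the cubic vanishes on $X$. Therefore
\[
\psi=G_1/l_1=G_2/l_2
\]
is a meromorphic section of $\OO_X(H)$, and $\psi|_C=\beta$.

Since $\beta$ has a pole, the polar divisor of $\psi$ is not zero. It is supported on $X\cap\{l_1=l_2=0\}$. If $w\neq p$ lies in this set, then $Q_1$ and $Q_2$ vanish on the line joining $p$ and $w$. By Lemma \ref{lem:dP}(2), the polar divisor is thus $m\ell$ for a single line $\ell$ through $p$ and some $m\geq 1$.

So $\psi$ gives a holomorphic section of $\OO_X(H+m\ell)$ which does not vanish identically on $\ell$. As $(H+m\ell)\cdot\ell=1-m$, we have $m=1$, and this section has no zero on $\ell$. The polar divisor of $\beta$ is then $\ell\cap C$, which is reduced by Lemma \ref{lem:dP}(2). By Proposition \ref{prop:hess}, this forces $\ell\cdot C=1$ and $p\in R$, contrary to Lemma \ref{lem:dP}(3).
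\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{subsec:end}

\begin{prop}\label{prop:germ}
Two general marked coverings with the same germ $Z$ are isomorphic.
\end{prop}

\begin{proof}
By Corollary \ref{cor:curve} and Proposition \ref{prop:44}, they have the same semi-canonical model $C\subset\PP^{n-1}$. Hence they have the same line bundle $\eta=\OO_C(1)\otimes K_C^{-1}$.

Let $p=[v]\in C$. The set $X$ is not a cone with vertex $p$, since either $C$ is one of its components or it is a smooth quartic surface. So there is $Q\in I$ with $Q_v\neq 0$. The section $G_{Q,v}/Q_v$ of $\OO_C(1)$ is the same for both coverings. By Proposition \ref{prop:hess}, its pole at $p$ is simple if and only if $p$ is a branch point. Thus the two branch divisors coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\RR^\circ\subset\RR_{g,r}$ be a dense open set on which the preceding results hold. By Proposition \ref{prop:rank}, $\mathcal{P}$ is generically finite onto the Prym locus. So the latter has a dense open subset $Y$ over which all the fibres lie in $\RR^\circ$ and have the same finite cardinality $d\geq 1$.

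The preimage $\widetilde Y$ of $Y$ in $\mathbb{H}_n$ is a locally closed analytic set of pure dimension $N$. Choose a smooth point $\tau_0\in\widetilde Y$, and let $y\in Y$ be its image. Any covering in $\mathcal{P}^{-1}(y)$ has a marking with $\tau(0)=\tau_0$. Its period map immerses the $N$-dimensional germ $U$ in $\widetilde Y$, so $Z$ is the germ of $\widetilde Y$ at $\tau_0$. By Proposition \ref{prop:germ} all these coverings are isomorphic, that is, $d=1$.
\end{proof}

\end{document}
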